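# A short proof of the effective interface laws for flow and reactive transport through a thin porous layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gahn and Neuss-Radu derived effective interface laws for Stokes flow and nonlinear reactive transport through a thin porous membrane. We give a much shorter, self-contained proof of their two main theorems, under the same hypotheses and for all diffusion scalings $\gamma\in[-1,1]$. The unfolded reaction flux is the fixed point of a contraction on a space independent of $\varepsilon$, so only linear problems have to be homogenized. Strong convergence in the solid then follows, for all $\gamma$ at once, from a time-reflection identity in which the diffusion term cancels.

## 1. Known results and what is new

Theorems 1 and 2 below are due to Gahn and Neuss-Radu [1]. To my knowledge, their 65-page paper contains the only previous proof. It builds on the thin-layer methods of [2, 3] and the compactness results of [4]. Later work treats elastic layers [5] and the numerical solution of the effective flow problem [6].

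The main difficulty is the nonlinear reaction on the oscillating pore surface. It requires strong convergence of traces, although the initial data converge only weakly. In [1] this is obtained from four Kolmogorov–Simon compactness arguments: one for the fluid, and one for the solid in each of the regimes $\gamma=-1$, $|\gamma|<1$ and $\gamma=1$.

**What is new here is the proof.** It rests on three observations.

1. One contraction estimate for the reaction flux gives well-posedness of the microscopic and effective transport problems. It also reduces convergence to two decoupled *linear* problems with a *fixed* flux (§4).
2. In the linear solid problem, differentiating $s\mapsto (u(s),u(2t-s))$ expresses $\|u\|^2$ through quantities that pass to the limit under weak convergence (§6).
3. One uniform bound for the rescaled pressure, and one family of test functions, give the flow law directly (§3).

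The following parts of the proof in [1] are no longer needed:

- the four Kolmogorov–Simon arguments, and the estimates for space and time shifts of the nonlinear solution;
- the bounds and two-scale convergence theory for time derivatives of the concentrations;
- the fractional trace inequalities and scaled $L^p$ embeddings in the layer;
- the extension operator for the solid, and the structure theorem for two-scale limits of gradients;
- the two-scale cell pressure, and the coercivity of the interface matrix.

No lemma of [1] is used. The only imported results are the textbook facts in §2.4.

**Credit for ideas.** Unfolding is from [2, 7]. The cell problems, the shape of the flow test functions and the cellwise use of Bogovskii's operator follow [1]. Mielke, Reichelt and Thomas [8] used Lipschitz stability in place of compactness in two-scale homogenization. The exponentially weighted norm is Bielecki's device, and the argument for $\gamma=-1$ in Lemma 7 uses Tartar's oscillating test functions. The reflection identity is the Lagrange identity, known from uniqueness theory (Brun [9]).

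## 2. Setting and statements

### 2.1 Geometry and unfolding

Let $\Sigma\subset\mathbb R^2$ be a rectangle with integer corners. We regard it as a flat torus, so lateral periodicity is built into the Sobolev spaces. Write $x=(\bar x,x_3)$, $I=(0,T)$ and $\Omega=\Sigma\times(-R,R)$. Let $\varepsilon^{-1}\in\mathbb N$ with $\varepsilon<R/4$. Constants $C$ do not depend on $\varepsilon$.

The cell $Z=Y\times(-1,1)$, $Y=(0,1)^2$, is divided by an interface $\Gamma$ into connected Lipschitz domains $Z_f$ and $Z_s$, which match on opposite lateral faces. As in the main theorems of [1]:

- $\overline{Z_s}$ does not meet $S^\pm=Y\times\{\pm1\}$;
- the horizontal periodic repetitions $Z_f^\#$ and $Z_s^\#$ are connected Lipschitz domains.

For $*\in\{f,s\}$, the space $H^1_\#(Z_*)$ consists of the $H^1$ functions with equal traces on opposite lateral faces.

The layer $L_\varepsilon=\Sigma\times(-\varepsilon,\varepsilon)$ has phases $L^*_\varepsilon=\{x:x/\varepsilon\in Z_*^\#\}$, with interface $\Gamma_\varepsilon$. The bulk regions are $\Omega_\varepsilon^\pm=\Omega\cap\{\pm x_3>\varepsilon\}$. The whole fluid region is $\Omega_\varepsilon=\Omega\setminus\overline{L^s_\varepsilon}$. We put $\Omega^\pm=\Omega_0^\pm$ and $\Omega_0=\Omega$.

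The unfolding of a function $w$ on the layer is
$$\mathcal T_\varepsilon w(\bar x,y)=w\big(\varepsilon\lfloor \bar x/\varepsilon\rfloor+\varepsilon\bar y,\ \varepsilon y_3\big).$$
Time is a parameter. A change of variables gives
$$\int_{\Sigma\times Z_*}\mathcal T_\varepsilon w=\frac1\varepsilon\int_{L^*_\varepsilon}w,\qquad \int_{\Sigma\times\Gamma}\mathcal T_\varepsilon w=\int_{\Gamma_\varepsilon}w,\qquad \nabla_y\mathcal T_\varepsilon w=\varepsilon\,\mathcal T_\varepsilon\nabla w.\tag{1}$$

Call $\Phi(\bar x,y)$ *elementary* if it is a finite sum of products $\zeta(\bar x)\psi(y)$ with $\zeta\in C^\infty(\Sigma)$ and $\psi\in H^1_\#(Z_*)$. Put $\Phi^{[\varepsilon]}(x)=\Phi(\bar x,x/\varepsilon)$. Since the factors $\zeta$ are smooth,
$$\mathcal T_\varepsilon\Phi^{[\varepsilon]}\to\Phi\quad\text{in }L^2(\Sigma;H^1(Z_*)).\tag{2}$$
The same holds in $L^2(\Sigma\times Z_*)$ if the factors $\psi$ are only in $L^2$. By (1), (2) and density, weak or strong *two-scale convergence* of a bounded sequence is the same as weak or strong $L^2$ convergence of its unfolding. This holds both in the layer and on $\Gamma_\varepsilon$. We use the unfolded form throughout.

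For $w\in H^1(L^*_\varepsilon)$, $i=1,2$, and $y\in\partial Z_*\cap\{y_i=0\}$, the traces satisfy
$$\mathcal T_\varepsilon w(\bar x,y+e_i)=\mathcal T_\varepsilon w(\bar x+\varepsilon e_i,y).\tag{3}$$
Hence $\int_\Sigma\mathcal T_\varepsilon w\,d\bar x\in H^1_\#(Z_*)$. A shift by $\varepsilon e_i$ does not change weak limits. So (3) also shows that weak limits of unfoldings in $L^2(\Sigma;H^1(Z_*))$ lie in $L^2(\Sigma;H^1_\#(Z_*))$.

### 2.2 The flow

Let $D$ denote the symmetric gradient. Let $\mu_\varepsilon=1$ in $\Omega_\varepsilon^\pm$ and $\mu_\varepsilon=\varepsilon$ in $L^f_\varepsilon$. Put
$$W_\varepsilon=\{\phi\in H^1(\Omega_\varepsilon)^3:\phi=0\text{ on }\Gamma_\varepsilon\}.$$
We assume:

**(A1)** $f_\varepsilon=0$ in $L_\varepsilon$, and $f_\varepsilon\rightharpoonup f_0$ in $L^2(I\times\Omega)^3$.

This includes the time-independent forces of [1]. The microscopic problem asks for a divergence-free $v_\varepsilon\in L^2(I;W_\varepsilon)\cap H^1(I;L^2)$ with $v_\varepsilon(0)=0$, and for $p_\varepsilon\in L^2(I\times\Omega_\varepsilon)$, such that for a.e. $t$
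$$\int_{\Omega_\varepsilon}\Big(\partial_tv_\varepsilon\cdot\phi+\mu_\varepsilon Dv_\varepsilon:D\phi-\frac{p_\varepsilon}{\mu_\varepsilon}\operatorname{div}\phi\Big)=\int_{\Omega_\varepsilon}f_\varepsilon\cdot\phi\qquad(\phi\in W_\varepsilon).\tag{4}$$

**Cell problem.** Let $z=(z^+,z^-)\in\mathbb R^3\times\mathbb R^3$ with $z_3^+=z_3^-$. Let $\mathcal W(z)$ be the set of divergence-free $q\in H^1_\#(Z_f)^3$ with $q=0$ on $\Gamma$ and $q=z^\pm$ on $S^\pm$.

This set is nonempty. Indeed, take a smooth field depending only on $y_3$ that vanishes on $\overline{Z_s}$ and equals $z^\pm$ on $S^\pm$. Its divergence has integral $z_3^+-z_3^-=0$, so it can be removed by (F2) below.

By Korn's inequality and the projection theorem, exactly one $q[z]\in\mathcal W(z)$ satisfies
$$b(q[z],\psi):=\int_{Z_f}Dq[z]:D\psi=0\qquad(\psi\in\mathcal W(0)).$$
It depends linearly on $z$. Define $B(z,w)=b(q[z],q[w])$.

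**Effective problem.** Let $W_0$ consist of the $\phi\in H^1(\Omega^+\cup\Omega^-)^3$ whose traces $\operatorname{tr}\phi=(\phi^+,\phi^-)$ on $\Sigma$ satisfy $\phi_3^+=\phi_3^-$. We seek a divergence-free $v_0\in L^2(I;W_0)\cap H^1(I;L^2)$ with $v_0(0)=0$, and $p_0\in L^2(I\times\Omega)$, such that for a.e. $t$ and all $\phi\in W_0$
$$\int_{\Omega^+\cup\Omega^-}\big(\partial_tv_0\cdot\phi+Dv_0:D\phi-p_0\operatorname{div}\phi\big)+\int_\Sigma B(\operatorname{tr}v_0,\operatorname{tr}\phi)=\int_\Omega f_0\cdot\phi.\tag{5}$$

To recover the coefficients of [1], put $q_i^+=q[e_i,0]$ and $q_i^-=q[0,e_i]$ for $i=1,2$, and $q_3=q[e_3,e_3]$. Bilinearity gives
$$B(z,w)=\sum_\pm\big(K^\pm z^\pm\cdot w^\pm+M^\pm z^\pm\cdot w^\mp\big),$$
where, for $i,j\le2$,
$$K^\pm_{ij}=b(q_i^\pm,q_j^\pm),\quad K^\pm_{i3}=K^\pm_{3i}=b(q_i^\pm,q_3),\quad K^\pm_{33}=\tfrac12b(q_3,q_3),\quad M^\pm_{ij}=b(q_j^\pm,q_i^\mp).$$
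The other entries of $M^\pm$ vanish.

The arXiv version of [1] computes this same form $B$, but then writes one matrix $M$ for both $M^+$ and $M^-$. The definitions give only $M^-=(M^+)^{\mathsf T}$. We therefore keep both matrices, as its authors also do in [6].

Finally, let $A^\pm$ be the matrix whose columns are the means over $Z_f$ of $q_1^\pm$, $q_2^\pm$ and $\frac12q_3$. Put $Q^\pm=A^\pm-|Z_f|^{-1}e_3\otimes e_3$.

**Theorem 1.** *Problems (4) and (5) have unique solutions. As $\varepsilon\to0$,*
$$\chi_{\Omega_\varepsilon}v_\varepsilon\to v_0\ \text{ in }L^2(I\times\Omega),\qquad \chi_{\Omega_\varepsilon^\pm}p_\varepsilon\rightharpoonup p_0\ \text{ in }L^2(I\times\Omega^\pm),$$
*and $\mathcal T_\varepsilon v_\varepsilon\rightharpoonup v^M=q[\operatorname{tr}v_0]$ in $L^2(I\times\Sigma;H^1(Z_f))$. The Darcy velocity is*
$$\frac1{|Z_f|}\int_{Z_f}v^M\,dy=\sum_\pm Q^\pm v_0^\pm+\frac{|Z|}{|Z_f|}\,(v_0)_3\,e_3.$$

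### 2.3 The transport

We write $c$ for the concentration in the fluid and $u$ for that in the solid. Put
$$\mathcal H=L^2(\Sigma\times Z_s),\qquad \mathcal V=L^2(\Sigma;H^1(Z_s)),\qquad X=L^2(\Sigma\times\Gamma),\qquad G=L^2(I;X).$$
An unmarked $(\cdot,\cdot)$ is the inner product of $\mathcal H$. The remaining hypotheses of [1] are as follows.

**(A2)** $D^f,D^s>0$, $\gamma\in[-1,1]$, and $h:\mathbb R^2\to\mathbb R$ is Lipschitz with constant $\Lambda$.

**(A3)** $\chi_{\Omega_\varepsilon}c_\varepsilon^{\rm in}\rightharpoonup c_0^{\rm in}$ in $L^2(\Omega)$, and $\mathcal T_\varepsilon u_\varepsilon^{\rm in}\rightharpoonup u^{\rm in}$ in $\mathcal H$.

**(A4)** If $\gamma>-1$, then $\|\mathcal T_\varepsilon u_\varepsilon^{\rm in}(\cdot+l_\varepsilon)-\mathcal T_\varepsilon u_\varepsilon^{\rm in}\|_{\mathcal H}\to0$ whenever $l_\varepsilon\in\varepsilon\mathbb Z^2$ and $l_\varepsilon\to0$.

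Shifts always act on $\bar x$.

For $\varepsilon>0$ let $V_\varepsilon=H^1(L^s_\varepsilon)$. Let $H_\varepsilon=L^2(L^s_\varepsilon)$, with inner product $\varepsilon^{-1}\int u\xi=(\mathcal T_\varepsilon u,\mathcal T_\varepsilon\xi)$. Put
$$a_\varepsilon(u,\xi)=\varepsilon^\gamma D^s\int_{L^s_\varepsilon}\nabla u\cdot\nabla\xi=\varepsilon^{\gamma-1}D^s(\nabla_y\mathcal T_\varepsilon u,\nabla_y\mathcal T_\varepsilon\xi).\tag{6}$$
For $\varepsilon=0$ define $V_0\subset\mathcal V$ and $a_0$ by the following table. Functions of $\bar x$ are regarded as constant in $y$.

| Regime | $V_0$ | $a_0(u,\xi)$ |
|---|---|---|
| $\gamma=1$ | $L^2(\Sigma;H^1_\#(Z_s))$ | $D^s(\nabla_yu,\nabla_y\xi)$ |
| $-1<\gamma<1$ | $L^2(\Sigma)$ | $0$ |
| $\gamma=-1$ | $H^1(\Sigma)$ | $\int_\Sigma D^*\nabla u\cdot\nabla\xi$ |

Here $D^*_{ij}=D^s\int_{Z_s}\sigma_i\cdot\sigma_j$ for $i,j\le2$, with $\sigma_i=e_i+\nabla\eta_i$. The corrector $\eta_i\in H^1_\#(Z_s)$ is determined up to a constant by
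$$\int_{Z_s}\sigma_i\cdot\nabla\psi=0\qquad(\psi\in H^1_\#(Z_s)).$$
The matrix $D^*$ is positive definite. Indeed, if $D^*k\cdot k=0$, then $\sum_i k_i(y_i+\eta_i)$ is constant on the connected set $Z_s^\#$. Periodicity of the $\eta_i$ then forces $k=0$.

Let $H_0$ be the closure of $V_0$ in $\mathcal H$. Let $u_0^{\rm in}$ be the orthogonal projection of $u^{\rm in}$ onto $H_0$. It equals $u^{\rm in}$ if $\gamma=1$, and the mean of $u^{\rm in}$ over $Z_s$ otherwise.

For $\varepsilon>0$ put $\tau_\varepsilon w=\mathcal T_\varepsilon w|_{\Sigma\times\Gamma}\in X$. For $\varepsilon=0$ put $\tau_0c=c|_\Sigma$ in the fluid and $\tau_0u=u|_{\Sigma\times\Gamma}$ in the solid.

By (1), the microscopic problem ($\varepsilon>0$) and the effective problem ($\varepsilon=0$) of [1] now have the same form. Find
$$c\in L^2(I;H^1(\Omega_\varepsilon))\cap H^1(I;H^1(\Omega_\varepsilon)^*),\qquad u\in L^2(I;V_\varepsilon)\cap H^1(I;V_\varepsilon^*)$$
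such that, for a.e. $t$ and all test functions $\xi$ in $H^1(\Omega_\varepsilon)$ and $V_\varepsilon$ respectively,
$$\langle c',\xi\rangle+\int_{\Omega_\varepsilon}(D^f\nabla c-v_\varepsilon c)\cdot\nabla\xi=-(g,\tau_\varepsilon\xi)_X,\qquad c(0)=c_\varepsilon^{\rm in},\tag{7}$$
$$\langle u',\xi\rangle+a_\varepsilon(u,\xi)=(g,\tau_\varepsilon\xi)_X,\qquad u(0)=u_\varepsilon^{\rm in},\tag{8}$$
$$g=h(\tau_\varepsilon c,\tau_\varepsilon u).\tag{9}$$
The pairing in (8) extends the inner product of $H_\varepsilon$. For example, if $\varepsilon=0$ and $\gamma=-1$, then (8) reads $|Z_s|\partial_tu-\operatorname{div}(D^*\nabla u)=|\Gamma|\,h(c,u)$ on $\Sigma$.

**Theorem 2.** *For every $\varepsilon\ge0$, problem (7)–(9) has a unique solution $(c_\varepsilon,u_\varepsilon)$. There are extensions $E_\varepsilon c_\varepsilon$ of $c_\varepsilon$ to $\Omega$ such that, as $\varepsilon\to0$, for all $\beta\in(\frac12,1)$,*
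$$E_\varepsilon c_\varepsilon\rightharpoonup c_0\ \text{ in }L^2(I;H^1(\Omega)),\quad E_\varepsilon c_\varepsilon\to c_0\ \text{ in }L^2(I;H^\beta(\Omega)),\quad \tau_\varepsilon c_\varepsilon\to\tau_0c_0\ \text{ in }G,\tag{10}$$
$$\mathcal T_\varepsilon u_\varepsilon\to u_0\ \text{ in }L^2(I;\mathcal H),\qquad \tau_\varepsilon u_\varepsilon\to\tau_0u_0\ \text{ in }G.\tag{11}$$

### 2.4 Classical facts

**(F1)** On a *fixed* bounded Lipschitz domain $O$ we use the Poincaré, Korn, Sobolev, trace and interpolation inequalities, and Rellich's theorem. In particular [10],
$$\|w\|_{L^2(\partial O)}^2\le C\|w\|_{L^2(O)}\|w\|_{H^1(O)}.\tag{12}$$
In dimension three, also $\|w\|_{L^4(\partial O)}\le C\|w\|_{H^1(O)}$.

**(F2)** (Bogovskii; see [11, §III.3].) Every $r\in L^2(O)$ with mean zero equals $\operatorname{div}\phi$ for some $\phi\in H^1_0(O)^3$ with $\|\phi\|_{H^1}\le C\|r\|_{L^2}$. By scaling, the same $C$ works for translated and shrunken copies of $O$.

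**(F3)** (Lions; see [12, Ch. III].) Let $V\subset H$ be separable Hilbert spaces, with dense continuous embedding. Let $a(t;\cdot,\cdot)$ be measurable, uniformly bounded bilinear forms on $V$ with
$$a(t;w,w)\ge\alpha\|w\|_V^2-\kappa\|w\|_H^2,\qquad\alpha>0.$$
For $F\in L^2(I;V^*)$ and $w(0)\in H$, the equation $w'+a(t;w,\cdot)=F$ has a unique solution in $L^2(I;V)\cap H^1(I;V^*)$. Functions in this class lie in $C(\bar I;H)$, and their inner products obey the product rule.

Suppose in addition that $a$ is symmetric, nonnegative and independent of $t$, that $w(0)=0$, and that $F\in L^2(I;H)$. Then
$$\int_0^t\|w'\|_H^2+a(w(t),w(t))\le\int_0^t\|F\|_H^2.$$

## 3. Proof of Theorem 1

**Step 1: the velocity.** Each $\Omega_\varepsilon^\pm$ is the union of two translates of the fixed slab $\Sigma\times(0,3R/4)$. Apply Korn's inequality on this slab, and on $Z_f$ for fields vanishing on $\Gamma$. With (1), this gives
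$$\|\phi\|^2_{H^1(\Omega_\varepsilon^\pm)}+\|\mathcal T_\varepsilon\phi\|^2_{L^2(\Sigma;H^1(Z_f))}\le C\int_{\Omega_\varepsilon}\big(|\phi|^2+\mu_\varepsilon|D\phi|^2\big)\qquad(\phi\in W_\varepsilon).$$
Apply (F3) to the divergence-free subspace of $W_\varepsilon$ and its closure in $L^2$. We obtain a unique $v_\varepsilon$ satisfying (4) for divergence-free $\phi$, and
$$\|\partial_tv_\varepsilon\|_{L^2(I\times\Omega_\varepsilon)}+\|v_\varepsilon\|_{L^\infty(I;H^1(\Omega_\varepsilon^\pm))}+\|\mathcal T_\varepsilon v_\varepsilon\|_{L^\infty(I;L^2(\Sigma;H^1(Z_f)))}\le C.\tag{13}$$

**Step 2: the pressure.** We claim that every $r\in L^2(\Omega_\varepsilon)$ equals $\operatorname{div}\phi$ for some $\phi\in W_\varepsilon$ with $\|\phi\|_{H^1}\le C\|r\|_{L^2}$.

If $O'\subset O$ and $|O\setminus O'|>0$, then (F2) lets us prescribe any divergence on $O'$: extend the datum by the constant that makes its mean over $O$ zero. We use this twice.

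- In each cell, use the $\varepsilon$-copy of $O'=Z_f$ and $O=(Y\times(-1,2))\setminus\overline{Z_s}$. These copies are disjoint. The sum $\phi_1$ of the resulting fields has divergence $r$ in $L^f_\varepsilon$.
- In $\Omega^+_\varepsilon$, take the datum $r-\operatorname{div}\phi_1$, extended by zero to the box $O'=\Sigma\times(\varepsilon,\varepsilon+R)$, and use $O=\Sigma\times(\varepsilon,\varepsilon+2R)$. Treat $\Omega_\varepsilon^-$ in the same way.

The sum of the three fields, restricted to $\Omega_\varepsilon$, proves the claim. For $\varepsilon=0$, the second construction shows that $\operatorname{div}:W_0\to L^2(\Omega)$ is onto.

The functional $\phi\mapsto\int(\partial_tv_\varepsilon-f_\varepsilon)\cdot\phi+\mu_\varepsilon Dv_\varepsilon:D\phi$ vanishes on divergence-free fields. By (13) it is bounded in $L^2(I;W_\varepsilon^*)$. The claim therefore yields a unique $p_\varepsilon$ satisfying (4), and
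$$\|p_\varepsilon/\mu_\varepsilon\|_{L^2(I\times\Omega_\varepsilon)}\le C.\tag{14}$$

**Step 3: limits.** Map $\Omega^\pm$ onto $\Omega_\varepsilon^\pm$ by
$$\Theta_\varepsilon(x)=\big(\bar x,\ \pm\varepsilon+(1-\varepsilon/R)x_3\big).$$
These affine maps tend to the identity. Composing bulk functions with them therefore changes neither weak nor strong $L^2$ limits.

By (13) and (14), along a subsequence,
$$v_\varepsilon\circ\Theta_\varepsilon\rightharpoonup v_0\ \text{ in }H^1(I\times\Omega^\pm),\qquad p_\varepsilon\circ\Theta_\varepsilon\rightharpoonup p_0\ \text{ in }L^2(I\times\Omega^\pm),$$
and $\mathcal T_\varepsilon v_\varepsilon\rightharpoonup v^M$ in $L^2(I\times\Sigma;H^1(Z_f))$. The limit $v_0$ is divergence-free, vanishes at $t=0$, and lies in $L^\infty(I;H^1(\Omega^\pm))$.

By Rellich's theorem and (12), $v_\varepsilon\circ\Theta_\varepsilon$ and its traces on $I\times\Sigma$ converge strongly in $L^2$. Also $\|v_\varepsilon\|_{L^2(I\times L^f_\varepsilon)}\le C\sqrt\varepsilon$. Hence $\chi_{\Omega_\varepsilon}v_\varepsilon\to v_0$ in $L^2(I\times\Omega)$.

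On functions of $\bar x$ alone, $\mathcal T_\varepsilon$ is an isometry $L^2(\Sigma)\to L^2(\Sigma\times Y)$ that converges pointwise to the inclusion. So the convergence of traces gives $v^M=v_0^\pm$ on $S^\pm$.

Moreover, $v^M$ is periodic by (3), divergence-free in $y$, and zero on $\Gamma$. The divergence theorem in $Z_f$ gives $(v_0^+)_3=(v_0^-)_3$. Thus $v_0\in W_0$ and $v^M\in\mathcal W(\operatorname{tr}v_0)$ almost everywhere.

**Step 4: the equation.** Let $\phi\in W_0$ be smooth on each $\overline{\Omega^\pm}$. Such fields are dense in $W_0$, because the interface constraint says only that $\phi_3\in H^1(\Omega)$. For $\zeta\in C^\infty(\Sigma)$ and $\psi\in\mathcal W(0)$, define the elementary field
$$\Phi(\bar x,y)=q[\operatorname{tr}\phi(\bar x)](y)+\zeta(\bar x)\psi(y).$$
The field equal to $\phi\circ\Theta_\varepsilon^{-1}$ in the bulk and to $\Phi^{[\varepsilon]}$ in $L^f_\varepsilon$ belongs to $W_\varepsilon$. Insert it in (4), multiply by a test function of time, and integrate.

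Since $\operatorname{div}_y\Phi=0$, both $\Phi^{[\varepsilon]}$ and its divergence are $O(\sqrt\varepsilon)$ in $L^2(L^f_\varepsilon)$. By (13) and (14), the inertia and pressure terms in the layer tend to zero. By (1), the viscous term in the layer equals $\int_{\Sigma\times Z_f}D_y\mathcal T_\varepsilon v_\varepsilon:D_y\mathcal T_\varepsilon\Phi^{[\varepsilon]}$. Using (2), we obtain (5) with its interface term replaced by
$$\int_\Sigma b(v^M,\Phi)\,d\bar x.$$
Taking $\phi=0$ gives $b(v^M,\psi)=0$ a.e. for every $\psi\in\mathcal W(0)$. Hence $v^M=q[\operatorname{tr}v_0]$. Taking $\zeta=0$ now gives (5).

For uniqueness, test the difference of two solutions of (5) with the difference of their velocities. Since $B(z,z)\ge0$, the velocities agree. The pressures then agree because $\operatorname{div}$ is onto. Consequently the whole sequence converges.

Finally, by linearity the mean of $q[\operatorname{tr}v_0]$ is $\sum_\pm A^\pm v_0^\pm$. Since $|Z|=2$, this is the stated Darcy formula. ∎

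## 4. Reduction of Theorem 2 to linear problems

**Lemma 3.** *There are linear extension operators $E_\varepsilon$ from $\Omega_\varepsilon$ to $\Omega$, uniformly bounded both in $L^2$ and in $H^1$. Moreover,*
$$\|\tau_\varepsilon w-\tau_0w\|_X\le C\sqrt\varepsilon\,\|\nabla w\|_{L^2(\Omega)}\qquad(w\in H^1(\Omega)),\tag{15}$$
$$\|\tau_\varepsilon c\|_X^2\le C\|c\|_{L^2(\Omega_\varepsilon)}\|c\|_{H^1(\Omega_\varepsilon)}\qquad(c\in H^1(\Omega_\varepsilon),\ \varepsilon\ge0).\tag{16}$$

*Proof.* Extend functions from the periodic Lipschitz domain $Z_f^\#$ in the usual way, by reflection in boundary charts and a periodic partition of unity. This operator commutes with integer shifts. The $L^2$ or $H^1$ norm of the extension on a cell is controlled by the same norm of the datum on boundedly many nearby cells. Rescaling gives an extension $F_\varepsilon$ from $L^f_\varepsilon$ to $L_\varepsilon$ with
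$$\|F_\varepsilon w\|_{L^2}\le C\|w\|_{L^2},\qquad\|\nabla F_\varepsilon w\|_{L^2}\le C\big(\|\nabla w\|_{L^2}+\varepsilon^{-1}\|w\|_{L^2}\big).$$

Given $c$, reflect it from the upper bulk: put $\hat c(x)=c(\bar x,2\varepsilon-x_3)$ on $L_\varepsilon$. Then $c-\hat c$ vanishes on $\{x_3=\varepsilon\}$. Poincaré's inequality in each cell gives
$$\|c-\hat c\|_{L^2(L^f_\varepsilon)}\le C\varepsilon\|\nabla c\|_{L^2(\Omega_\varepsilon)}.$$
So $E_\varepsilon c:=\hat c+F_\varepsilon(c-\hat c)$ in $L_\varepsilon$, and $E_\varepsilon c:=c$ elsewhere, has the required bounds.

For (15), let $m(\bar x)$ be the mean of $w(\cdot,0)$ over the $\varepsilon$-square containing $\bar x$. The Poincaré and trace inequalities in $Z$ give
$$\|\tau_\varepsilon w-m\|_X+\big\|\mathcal T_\varepsilon w|_{y_3=0}-m\big\|_{L^2(\Sigma\times Y)}\le C\|\nabla_y\mathcal T_\varepsilon w\|_{L^2(\Sigma\times Z)}\le C\sqrt\varepsilon\,\|\nabla w\|_{L^2(\Omega)}.$$
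The second term on the left equals $\|w(\cdot,0)-m\|_{L^2(\Sigma)}$, so (15) follows.

For $\varepsilon=0$, (16) follows from (12). For $\varepsilon>0$ let $w=E_\varepsilon c$. Then (12) in $Z_f$, together with (1), gives
$$\|\tau_\varepsilon c\|_X^2\le C\varepsilon^{-1}\|w\|^2_{L^2(L_\varepsilon)}+C\|w\|_{L^2(\Omega)}\|\nabla w\|_{L^2(\Omega)}.$$
It remains to note that
$$\varepsilon^{-1}\|w\|^2_{L^2(L_\varepsilon)}\le2\sup_{x_3}\|w(\cdot,x_3)\|^2_{L^2(\Sigma)}\le C\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)}.\qquad∎$$

We now drop (9) and regard $g\in G$ as given. Equations (7) and (8) are then linear and decoupled. We treat both in the framework (F3):

- for (7), $V=H^1(\Omega_\varepsilon)$ and $H=L^2(\Omega_\varepsilon)$;
- for (8), $V=V_\varepsilon$ and $H=H_\varepsilon$, with $\|w\|_V^2=\|w\|_H^2+a_\varepsilon(w,w)$.

For $\lambda>0$, the formula $\|g\|_\lambda^2=\int_0^Te^{-2\lambda t}\|g\|_X^2\,dt$ defines an equivalent norm on $G$.

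**Lemma 4.** *For $\varepsilon\ge0$ and $g\in G$, problems (7) and (8) have unique solutions $c_\varepsilon[g]$ and $u_\varepsilon[g]$. A solution $w$ of either equation, with any initial value, satisfies*
$$\sup_t\|w(t)\|_H+\|w\|_{L^2(I;V)}\le C\big(\|w(0)\|_H+\|g\|_G\big).\tag{17}$$
*If $w(0)=0$, then*
$$\|\tau_\varepsilon w\|_\lambda\le C\lambda^{-1/2}\|g\|_\lambda\qquad(\lambda\ge\lambda_0),\tag{18}$$
*with $C$ and $\lambda_0$ independent of $\varepsilon$ and $\lambda$.*

*Proof.* We first check that the bilinear form $a$ of either equation satisfies
$$a(t;w,w)\ge\alpha\|w\|_V^2-\kappa\|w\|_H^2,\qquad\|\tau_\varepsilon w\|_X^2\le\kappa\|w\|_H\|w\|_V,\tag{19}$$
with $\alpha,\kappa>0$ independent of $\varepsilon$.

For (8), the first inequality holds by the definition of the norm. By (6) and $\gamma\le1$, we have $\|\mathcal T_\varepsilon w\|_{\mathcal V}\le C\|w\|_V$. Likewise $\|w\|_{\mathcal V}\le C\|w\|_V$ for $\varepsilon=0$. So the second inequality follows from (12) in $Z_s$.

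For (7), the second inequality is (16). The form is bounded for each fixed $\varepsilon\ge0$, because $v_\varepsilon\in L^\infty(I;L^4)$. The field $v_\varepsilon$ is divergence-free. It vanishes on $\Gamma_\varepsilon$ if $\varepsilon>0$, and has continuous normal component across $\Sigma$ if $\varepsilon=0$. Hence, with $N=\Sigma\times\{\pm R\}$,
$$\Big|\int_{\Omega_\varepsilon}w\,v_\varepsilon\cdot\nabla w\Big|=\frac12\Big|\int_N(v_\varepsilon\cdot\nu)\,w^2\Big|\le\|v_\varepsilon\|_{L^4(N)}\|w\|_{L^4(N)}\|w\|_{L^2(N)}\le C\|w\|_V^{3/2}\|w\|_H^{1/2}.$$
The last step uses (13) and (F1) on the fixed slabs $R/2<|x_3|<R$. Young's inequality now gives (19). Existence and uniqueness follow from (F3).

Let $\lambda\ge\lambda_0:=2\kappa$ and $k=\sqrt{2\alpha\lambda}/\kappa$. By (19),
$$\mathcal E:=\tfrac\lambda2\|w\|_H^2+\alpha\|w\|_V^2\ \ge\ \sqrt{2\alpha\lambda}\,\|w\|_H\|w\|_V\ \ge\ k\|\tau_\varepsilon w\|_X^2.$$
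Testing the equation with $w$ gives
$$\frac d{dt}\big(e^{-2\lambda t}\|w\|_H^2\big)\le e^{-2\lambda t}\big(-2\mathcal E+2\|g\|_X\|\tau_\varepsilon w\|_X\big)\le e^{-2\lambda t}\big(-\mathcal E+k^{-1}\|g\|_X^2\big).$$
Integrate in time. The choice $\lambda=\lambda_0$ gives (17). If $w(0)=0$, we get $k\|\tau_\varepsilon w\|_\lambda^2\le k^{-1}\|g\|_\lambda^2$, which is (18). ∎

The following linear statement is proved in §5 and §6.

**Proposition 5.** *For each fixed $g\in G$, (10) and (11) hold for $c_\varepsilon[g]$ and $u_\varepsilon[g]$, with limits $c_0[g]$ and $u_0[g]$.*

**Proof of Theorem 2, given Proposition 5.** For $\varepsilon\ge0$ define
$$\Psi_\varepsilon:G\to G,\qquad\Psi_\varepsilon(g)=h\big(\tau_\varepsilon c_\varepsilon[g],\ \tau_\varepsilon u_\varepsilon[g]\big).$$
Solutions of (7)–(9) correspond exactly to fixed points of $\Psi_\varepsilon$. Applying (18) to differences gives
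$$\|\Psi_\varepsilon(g)-\Psi_\varepsilon(\tilde g)\|_\lambda\le2\Lambda C\lambda^{-1/2}\|g-\tilde g\|_\lambda.$$
Fix $\lambda$ so large that the factor is at most $\frac12$. Then each $\Psi_\varepsilon$ has exactly one fixed point $g_\varepsilon$. This proves existence and uniqueness.

The triangle inequality gives
$$\|g_\varepsilon-g_0\|_\lambda\le\tfrac12\|g_\varepsilon-g_0\|_\lambda+\|\Psi_\varepsilon(g_0)-\Psi_0(g_0)\|_\lambda.$$
The last term tends to zero, by Proposition 5 and the Lipschitz continuity of $h$. Hence $g_\varepsilon\to g_0$ in $G$.

By Lemma 4, the differences $c_\varepsilon[g_\varepsilon]-c_\varepsilon[g_0]$ and $u_\varepsilon[g_\varepsilon]-u_\varepsilon[g_0]$ tend to zero in their $L^2(I;V)$ norms, and their traces tend to zero in $G$. Since $E_\varepsilon$ is uniformly bounded, Proposition 5 with $g=g_0$ yields (10) and (11). ∎

## 5. Proof of Proposition 5: the fluid

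Write $c_\varepsilon=c_\varepsilon[g]$ and $\tilde c_\varepsilon=E_\varepsilon c_\varepsilon$. By Lemmas 3 and 4, $\tilde c_\varepsilon$ is bounded in $C(\bar I;L^2(\Omega))$ and in $L^2(I;H^1(\Omega))$. Take a subsequence converging weakly in the latter space to some $c$.

For $\xi\in C^\infty(\overline\Omega)$ and every $t$, equation (7) gives
$$\int_{\Omega_\varepsilon}c_\varepsilon(t)\,\xi=\int_{\Omega_\varepsilon}c_\varepsilon^{\rm in}\xi-\int_0^t\Big[\int_{\Omega_\varepsilon}(D^f\nabla c_\varepsilon-v_\varepsilon c_\varepsilon)\cdot\nabla\xi+(g,\tau_\varepsilon\xi)_X\Big].\tag{20}$$
The right side converges to the same expression with $\varepsilon=0$ and with $c$ in place of $c_\varepsilon$. This uses $|\Omega\setminus\Omega_\varepsilon|\le C\varepsilon$, (A3), (15), and the strong convergence of $v_\varepsilon$.

The left side differs from $\int_\Omega\tilde c_\varepsilon(t)\xi$ by $O(\sqrt\varepsilon)$. So, for every $t$, the bounded sequence $\tilde c_\varepsilon(t)$ converges weakly in $L^2(\Omega)$. By Rellich's theorem it converges strongly in $H^1(\Omega)^*$. By dominated convergence, $\tilde c_\varepsilon$ converges in $L^2(I;H^1(\Omega)^*)$, necessarily to $c$.

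Thus $c$ satisfies (20) with $\varepsilon=0$ for a.e. $t$. Since $v_0c\in L^2(I\times\Omega)$, this identity extends to all $\xi\in H^1(\Omega)$. It shows that $c\in H^1(I;H^1(\Omega)^*)$ and that $c$ solves (7), including the initial condition. Hence $c=c_0[g]$, and the whole sequence converges.

Apply the inequalities
$$\|w\|_{L^2}^2\le\|w\|_{H^1}\|w\|_{(H^1)^*},\qquad\|w\|_{H^\beta}\le C\|w\|_{L^2}^{1-\beta}\|w\|_{H^1}^\beta$$
to $w=\tilde c_\varepsilon-c$. They give strong convergence in $L^2(I\times\Omega)$ and in $L^2(I;H^\beta(\Omega))$. Finally, by (15) and (16),
$$\|\tau_\varepsilon c_\varepsilon-\tau_0c\|_G\le C\sqrt\varepsilon+\|\tau_0(\tilde c_\varepsilon-c)\|_G\to0.$$
This proves (10). ∎

## 6. Proof of Proposition 5: the solid

### 6.1 Two time-independent lemmas

Call a sequence $r_\varepsilon\in\mathcal H$ *equicontinuous* if
$$\omega(\delta):=\limsup_{\varepsilon\to0}\ \sup_{|l|\le\delta}\|r_\varepsilon(\cdot+l)-r_\varepsilon\|_{\mathcal H}\to0\qquad(\delta\to0).$$
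For unfolded functions it suffices to consider $l\in\varepsilon\mathbb Z^2$. Indeed, they are constant in $\bar x$ on $\varepsilon$-squares. So a shift by any $l$ acts at each point as one of four lattice shifts of length at most $|l|+2\varepsilon$.

In particular, $\mathcal T_\varepsilon u_\varepsilon^{\rm in}$ is equicontinuous when $\gamma>-1$. Otherwise a diagonal choice of lattice shifts would contradict (A4).

**Lemma 6.** *Let $r_\varepsilon\rightharpoonup r$ in $\mathcal H$ and $w_\varepsilon\rightharpoonup w$ in $\mathcal V$. If either sequence is equicontinuous, then $(r_\varepsilon,w_\varepsilon)\to(r,w)$.*

*Proof.* Let $J_\delta$ be convolution in $\bar x$ with an even mollifier of radius $\delta$. For fixed $\delta$, the sequence $J_\delta w_\varepsilon$ is bounded in $H^1(\Sigma\times Z_s)$. By Rellich's theorem, $(r_\varepsilon,J_\delta w_\varepsilon)\to(r,J_\delta w)$. The remainder is
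$$(r_\varepsilon,w_\varepsilon-J_\delta w_\varepsilon)=(r_\varepsilon-J_\delta r_\varepsilon,w_\varepsilon).$$
The upper limit of its modulus is at most $C\omega(\delta)$, whichever sequence is equicontinuous. Let $\delta\to0$. ∎

Let $\mathcal D$ be the space of elementary functions if $\gamma=1$, and $\mathcal D=C^\infty(\Sigma)$ if $\gamma<1$. It is dense in $V_0$. For $\xi\in\mathcal D$ put
$$\xi_\varepsilon=\xi^{[\varepsilon]}\quad(\gamma>-1),\qquad\xi_\varepsilon=\xi+\varepsilon\sum_{i=1}^2\eta_i^{[\varepsilon]}\,\partial_i\xi\quad(\gamma=-1).$$
In every case $\mathcal T_\varepsilon\xi_\varepsilon\to\xi$ in $\mathcal V$, by (2).

**Lemma 7.** *Let $w_\varepsilon\in V_\varepsilon$ satisfy $a_\varepsilon(w_\varepsilon,w_\varepsilon)\le C$ and $\mathcal T_\varepsilon w_\varepsilon\rightharpoonup w$ in $\mathcal V$. Then:*

*(a) $w\in V_0$, and $a_\varepsilon(w_\varepsilon,\xi_\varepsilon)\to a_0(w,\xi)$ for all $\xi\in\mathcal D$;*

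*(b) $(\mathcal T_\varepsilon u_\varepsilon^{\rm in},\mathcal T_\varepsilon w_\varepsilon)\to(u_0^{\rm in},w)$.*

*Proof.* (a) For $\gamma=1$ this follows from (3), (2) and (6).

For $\gamma<1$, (6) gives $\|\nabla_y\mathcal T_\varepsilon w_\varepsilon\|_{\mathcal H}^2\le C\varepsilon^{1-\gamma}$. So $w$ does not depend on $y$. If also $\gamma>-1$, then $a_\varepsilon(\xi_\varepsilon,\xi_\varepsilon)\le C\varepsilon^{1+\gamma}\to0$, and the Cauchy–Schwarz inequality finishes this case.

Let $\gamma=-1$. The open connected set $Z_s^\#$ contains a nonempty relatively open piece $P_i$ of the face $\{y_i=0\}$ of $Z$. By (3), the mean of $\mathcal T_\varepsilon w_\varepsilon(\bar x,\cdot)$ over $P_i+e_i$ equals the mean of $\mathcal T_\varepsilon w_\varepsilon(\bar x+\varepsilon e_i,\cdot)$ over $P_i$. Subtract this common mean from both functions and apply Poincaré's inequality in $Z_s$ to each. This gives
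$$\|\mathcal T_\varepsilon w_\varepsilon(\cdot+\varepsilon e_i)-\mathcal T_\varepsilon w_\varepsilon\|_{\mathcal H}\le C\|\nabla_y\mathcal T_\varepsilon w_\varepsilon\|_{\mathcal H}\le C\varepsilon.$$
Adding such steps, a shift by any $l$ changes $\mathcal T_\varepsilon w_\varepsilon$ by at most $C(|l|+\varepsilon)$. Hence $\mathcal T_\varepsilon w_\varepsilon$ is equicontinuous. Also $\|w(\cdot+l)-w\|_{\mathcal H}\le C|l|$, so $w\in H^1(\Sigma)$.

By (1), (3) and the cell problem for $\eta_i$, every $\psi\in V_\varepsilon$ satisfies
$$\int_{L^s_\varepsilon}\sigma_i^{[\varepsilon]}\cdot\nabla\psi=\int_{Z_s}\sigma_i\cdot\nabla_y\Big(\int_\Sigma\mathcal T_\varepsilon\psi\,d\bar x\Big)dy=0.$$
Using this with $\psi=w_\varepsilon\,\partial_i\xi$, we obtain
$$\begin{aligned}a_\varepsilon(w_\varepsilon,\xi_\varepsilon)&=\frac{D^s}\varepsilon\sum_i\int_{L^s_\varepsilon}\partial_i\xi\ \sigma_i^{[\varepsilon]}\cdot\nabla w_\varepsilon+O(\varepsilon)\\&=-\frac{D^s}\varepsilon\sum_i\int_{L^s_\varepsilon}w_\varepsilon\,\sigma_i^{[\varepsilon]}\cdot\nabla\partial_i\xi+O(\varepsilon).\end{aligned}$$
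The cell problem also gives $D^s\int_{Z_s}\sigma_i\cdot e_j=D^*_{ij}$. After unfolding, the last expression therefore tends to
$$-\sum_{i,j}\int_\Sigma w\,D^*_{ij}\,\partial_i\partial_j\xi=a_0(w,\xi).$$

(b) The first factor is equicontinuous if $\gamma>-1$, and the second is if $\gamma=-1$. By Lemma 6 the limit is $(u^{\rm in},w)$. This equals $(u_0^{\rm in},w)$, because $w\in H_0$. ∎

From here on, the argument does not depend on $\gamma$.

### 6.2 Weak convergence

Extend $g$ by zero to $I_2=(0,2T)$. For $\varepsilon\ge0$, let $u_\varepsilon$ solve (8) on $I_2$. The proof of (17) applies on this interval. So, along a subsequence, $\mathcal T_\varepsilon u_\varepsilon\rightharpoonup u$ in $L^2(I_2;\mathcal V)$.

Put $U_\varepsilon(t)=\int_0^tu_\varepsilon$ and $U(t)=\int_0^tu$. For every $t\in[0,2T]$,
$$\mathcal T_\varepsilon U_\varepsilon(t)\rightharpoonup U(t)\ \text{ in }\mathcal V,\qquad a_\varepsilon(U_\varepsilon(t),U_\varepsilon(t))\le t\int_0^ta_\varepsilon(u_\varepsilon,u_\varepsilon)\le C.$$
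Thus Lemma 7 applies to $U_\varepsilon(t)$. In particular $U(t)\in V_0$.

For $\xi\in\mathcal D$, integrating (8) gives
$$(\mathcal T_\varepsilon u_\varepsilon(t)-\mathcal T_\varepsilon u_\varepsilon^{\rm in},\ \mathcal T_\varepsilon\xi_\varepsilon)+a_\varepsilon(U_\varepsilon(t),\xi_\varepsilon)=\int_0^t(g,\tau_\varepsilon\xi_\varepsilon)_X.$$
The first term converges weakly in $L^2(I_2)$. The other two converge pointwise and boundedly in $t$. Since $\mathcal D$ is dense in the separable space $V_0$, we get
$$(u(t)-u_0^{\rm in},\xi)+a_0(U(t),\xi)=\int_0^t(g,\tau_0\xi)_X\qquad\text{for a.e. }t\text{ and all }\xi\in V_0.$$
The pair $(u_0,U_0)$ satisfies the same identity. Subtract, and choose $\xi=U(t)-U_0(t)$. This gives $\frac d{dt}\|U-U_0\|_{\mathcal H}^2\le0$, so $u=u_0$. Hence the whole sequence converges weakly. In particular,
$$\tau_\varepsilon u_\varepsilon\rightharpoonup\tau_0u_0\quad\text{in }L^2(I_2;X).\tag{21}$$

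### 6.3 Strong convergence by time reflection

Fix $t\in I$ and $\varepsilon\ge0$. Test (8) at time $s$ with $u_\varepsilon(2t-s)$, and at time $2t-s$ with $u_\varepsilon(s)$. Then subtract. Since $a_\varepsilon$ is symmetric, the diffusion terms cancel:
$$\frac d{ds}\big(u_\varepsilon(s),u_\varepsilon(2t-s)\big)_{H_\varepsilon}=\big(g(s),\tau_\varepsilon u_\varepsilon(2t-s)\big)_X-\big(g(2t-s),\tau_\varepsilon u_\varepsilon(s)\big)_X.$$
Integrate over $s\in(0,t)$ and then over $t\in I$. The result is
$$\int_0^T\|u_\varepsilon(t)\|_{H_\varepsilon}^2\,dt=\tfrac12\big(u_\varepsilon^{\rm in},U_\varepsilon(2T)\big)_{H_\varepsilon}+\ell(\tau_\varepsilon u_\varepsilon),\tag{22}$$
where
$$\ell(w)=\int_0^T\!\!\int_0^t\Big[\big(g(s),w(2t-s)\big)_X-\big(g(2t-s),w(s)\big)_X\Big]\,ds\,dt.$$

The functional $\ell$ is linear and bounded on $L^2(I_2;X)$. Because $g$ is fixed, it does not depend on $\varepsilon$. By Lemma 7(b) and (21), the right side of (22) converges to its value at $\varepsilon=0$. Therefore
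$$\|\mathcal T_\varepsilon u_\varepsilon\|_{L^2(I;\mathcal H)}\to\|u_0\|_{L^2(I;\mathcal H)}.$$
Together with weak convergence, this gives $\mathcal T_\varepsilon u_\varepsilon\to u_0$ in $L^2(I;\mathcal H)$. Finally, (12) in $Z_s$ yields
$$\|\tau_\varepsilon u_\varepsilon-\tau_0u_0\|_G^2\le C\,\|\mathcal T_\varepsilon u_\varepsilon-u_0\|_{L^2(I;\mathcal H)}\,\|\mathcal T_\varepsilon u_\varepsilon-u_0\|_{L^2(I;\mathcal V)}\to0.$$
This proves (11), and completes the proofs of Proposition 5 and Theorem 2. ∎

## References

1. M. Gahn, M. Neuss-Radu, *Effective interface laws for fluid flow and solute transport through thin reactive porous layers*, J. Evol. Equ. 25 (2025), article 33; arXiv:2409.16000.
2. M. Neuss-Radu, W. Jäger, *Effective transmission conditions for reaction-diffusion processes in domains separated by an interface*, SIAM J. Math. Anal. 39 (2007), 687–720.
3. M. Gahn, M. Neuss-Radu, P. Knabner, *Effective interface conditions for processes through thin heterogeneous layers with nonlinear transmission at the microscopic bulk-layer interface*, Netw. Heterog. Media 13 (2018), 609–640.
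4. M. Gahn, M. Neuss-Radu, I. S. Pop, *Homogenization of a reaction-diffusion-advection problem in an evolving micro-domain and including nonlinear boundary conditions*, arXiv:2011.12915.
5. M. Gahn, M. Neuss-Radu, *Effective interface laws of Navier-slip-type involving the elastic displacement for Stokes flow through a thin porous elastic layer*, arXiv:2508.04607.
6. J. Knoch, P. Italiano, M. Gahn, C. Gräser, M. Neuss-Radu, *Numerical investigation of a homogenized model with effective interface conditions for Stokes flow through porous membranes*, arXiv:2609.37068.
7. D. Cioranescu, A. Damlamian, G. Griso, *The Periodic Unfolding Method*, Springer, 2018.
8. A. Mielke, S. Reichelt, M. Thomas, *Two-scale homogenization of nonlinear reaction-diffusion systems with slow diffusion*, Netw. Heterog. Media 9 (2014), 353–382.
9. L. Brun, *Méthodes énergétiques dans les systèmes évolutifs linéaires*, J. Mécanique 8 (1969).
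10. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
11. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
12. R. E. Showalter, *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations*, American Mathematical Society, 1997.
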